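# Exact community recovery from many unaligned networks: the general threshold, and a near-quadratic algorithm below Otter's constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rácz and Zhang found the threshold for exact community recovery from $K$ unaligned graphs subsampled from a block model with two symmetric communities. Their estimator searches over all matchings. We find the threshold for any fixed number of communities, with unequal sizes, general positive connection matrices, and general dependence between the graphs. We also give an algorithm with running time $n^{2+o(1)}$. In the model of Rácz and Zhang it succeeds down to the information-theoretic threshold whenever the subsampling rate satisfies $s^2>\alpha_2\approx0.177$. The previous efficient algorithm required both $s^2>0.338$ (Otter's constant) and the feasibility of exact pairwise matching.

## 1. Introduction

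### 1.1 Previous results

Write $L=\log n$. In the model of Rácz and Zhang [RZ], a parent graph has two equally likely communities, with edge probability $aL/n$ within communities and $bL/n$ across them. Each of $K$ graphs keeps each parent edge independently with probability $s$, and its vertices are then permuted. Put $\bar a=(a+b)/2$ and $D=(\sqrt a-\sqrt b)^2/2$. Their main theorem says that exact community recovery is possible if

$$\min\Big\{(1-(1-s)^K)D,\ \ s(1-(1-s)^{K-1})\bar a+s(1-s)^{K-1}D\Big\}\tag{1}$$

exceeds $1$, and impossible if it is less than $1$. The case $K=2$ is due to Gaudio, Rácz and Sridhar [GRS].

Rácz and Zhang pose three problems: general block models, other correlation structures, and an efficient algorithm, which they conjecture exists. The best previous results I know are as follows.

* **General models.** The threshold is known for one graph [AS] and for edge-labelled graphs, which cover aligned layers [YP]. For unaligned subsampled graphs, exact matching theorems [YC, AH] give sufficient conditions.
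* **Efficient recovery.** Chai and Rácz [CR], building on [MWXY], recover two symmetric communities in polynomial time if (1) exceeds $1$, $s^2\bar a>1$, and $s^2>\alpha_1\approx0.338$. The second condition says that exact pairwise matching is possible. They state the belief that the third is necessary for efficient matching.
* **Related algorithms.** Cheng, Wang and Ying [CWY] match Erdős–Rényi graphs in time $n^{2+o(1)}$ when $s^2>\alpha_1$. Chen, Ding, Gong and Li [CDGL] detect correlation slightly below $\alpha_1$ in block models of constant degree, and leave matching open.

### 1.2 The general model

Fix $K,k\ge2$ and a probability vector $p$ on $[k]$ with positive entries. The communities, or *colours*, $\sigma(v)$ are i.i.d. with law $p$. Given $\sigma$, each pair of vertices independently receives a *pattern* $X_{uv}\subseteq[K]$, with

$$\mathbb P(X_{uv}=S\mid\sigma)=Q_S^{(n)}(\sigma(u),\sigma(v))\,\frac Ln\qquad(S\neq\emptyset).$$

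The symmetric matrices $Q^{(n)}_S$ converge to limits $Q_S$. We assume that each $Q_S$ either is zero or has all entries positive. In the second case $S$ is *active*. The parameters are known.

Layer $i$ is the graph $G_i=\{uv:i\in X_{uv}\}$. We observe $\pi_1(G_1),\dots,\pi_K(G_K)$, where the $\pi_i$ are independent uniform permutations. *Exact community recovery* means finding the colour partition of the first observed graph with high probability (w.h.p.). *Exact matching* means finding all $\pi_j\pi_1^{-1}$ w.h.p.

Put $\mu_x(S,c)=p_cQ_S(x,c)$. Sums involving $\mu$ run over active $S$ and over $c\in[k]$. For $1\in T\subseteq[K]$ define

$$\Delta_{xy}(T)=\max_{0\le t\le1}\Big\{\sum_{S\cap T\ne\emptyset,\,c}\big(t\mu_x(S,c)+(1-t)\mu_y(S,c)\big)-\sum_{S\subseteq T,\,c}\mu_x(S,c)^t\mu_y(S,c)^{1-t}\Big\}.$$

Say that $S$ *crosses* $T$ if it meets both $T$ and its complement. Set

$$\Delta=\min_{T\ni1}\ \min_{x\ne y}\Delta_{xy}(T),\qquad \Gamma=\min_{1\in T\ne[K]}\ \min_x\sum_{S\text{ crosses }T,\,c}\mu_x(S,c).$$

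In the proofs, $T$ is the set of layers in which a given vertex can be located.

### 1.3 New results

**Theorem 1.** *If $\Delta>1$, exact community recovery is possible. If $\Delta<1$, every estimator succeeds with probability $o(1)$. The same statements hold for exact matching with $\Gamma$ in place of $\Delta$.*

Let $Q^i=\sum_{S\ni i}Q_S$ and $Q^{ij}=\sum_{S\ni i,j}Q_S$. A pair of distinct layers is *linked* if $Q^{ij}\ne0$. For such a pair put

$$\rho(x,y)=\frac{Q^{ij}(x,y)}{\sqrt{Q^i(x,y)Q^j(x,y)}}.$$

Let $F$ range over isomorphism classes of finite rooted trees with vertices coloured by $[k]$. Let $\rho(F)$ be the product of $\rho$ over the edges of $F$. A linked pair is *tractable* if each of $Q^i,Q^j$ has distinct rows and $\sum_F\rho(F)^2=\infty$.

**Theorem 2.** *There are randomized algorithms with running time $n^{2+o(1)}$ that do the following w.h.p.*

1. *For a tractable pair, find a bijection that is correct on $n-o(n)$ vertices.*
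2. *If the tractable pairs form a connected graph on $[K]$, achieve exact community recovery when $\Delta>1$, and exact matching when $\Gamma>1$.*

Real arithmetic and sampling from standard distributions have unit cost.

Let $\alpha_k$ be the radius of convergence of $\sum_Fz^{|F|}$, where $|F|$ counts vertices. Then $\alpha_1$ is Otter's constant. By Cayley's formula there are at least $k^mm^{m-1}/m!$ classes with $m$ vertices, so $\alpha_k\le1/(ek)$. In particular $\alpha_2<0.184$; numerically $\alpha_2\approx0.177$.

**Corollary 3.**

**(a) General subsampling.** *Let the parent graph have prior $p$ and positive connection matrix $QL/n$. Let layer $i$ be subsampled at rate $s_i\in(0,1]$. Put*

$$g_{xy}(w)=\max_{0\le t\le 1}\sum_cp_c\big[tQ(x,c)+(1-t)Q(y,c)-wQ(x,c)^tQ(y,c)^{1-t}\big].$$

*Then*

$$\Delta=\min_{x\ne y}\min\Big\{\big(1-\textstyle\prod_i(1-s_i)\big)\,g_{xy}(1),\ \ s_1\,g_{xy}\big(\prod_{i\ge2}(1-s_i)\big)\Big\}.$$

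*If $\Delta>1$ and the pairs with $s_is_j>\alpha_k$ connect $[K]$, recovery takes time $n^{2+o(1)}$.*

**(b) The model of [RZ].** *Here $\Delta$ equals (1). If $s^2>\alpha_2$, recovery takes time $n^{2+o(1)}$ whenever (1) exceeds $1$.*

**(c) The alternative model proposed in [RZ].** *Let $G_i=G_0\cup H_i$. The graphs $G_0,H_1,\dots,H_K$ are conditionally independent block models on the same two symmetric communities, with positive parameters $(a,b)$ for $G_0$ and $(a',b')$ for each $H_i$. With $D'=(\sqrt{a'}-\sqrt{b'})^2/2$,*

$$\Delta=\min\{D+KD',\ \bar a+D'\}.$$

*Proof.* (a) By continuity of the formulas we may assume all $s_i<1$. Put $r=\prod_i(1-s_i)$ and $e^u=\prod_{i\notin T}(1-s_i)$. Then $\Delta_{xy}(T)=(1-re^{-u})g_{xy}(e^u)$.

The expression maximized in $g_{xy}(e^u)$ is jointly concave in $(u,t)$, because each subtracted term is the exponential of an affine function. So both factors are nonnegative and concave in $u$. Their product is log-concave and is minimized at an endpoint, which is $T=\{1\}$ or $T=[K]$. Finally, $\rho\equiv\sqrt{s_is_j}$, and $\Delta>0$ forces $Q$ to have distinct rows.

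In (b) and (c), symmetry and concavity give $t=1/2$. In (c) the active patterns are $[K]$ and the singletons, so $\Delta_{xy}(T)=\bar a+|T|D'$ for $T\ne[K]$. ∎

For example, take $K=3$, $s=1/2$, $a=4.84$ and $b=0.36$. Two graphs do not suffice, exact matching is impossible ($\Gamma=0.975$), and $s^2$ is below Otter's constant. Yet $\Delta=1.12$, so the communities can be recovered in near-quadratic time.

Thus the efficiency conjecture of [RZ] holds for $s^2>\alpha_2$, and Otter's constant is not the barrier for matching block models. I do not settle that conjecture for $s^2\le\alpha_2$, nor the boundary case $\Delta=1$. Section 7 shows that our divergence condition cannot be weakened for tests that compare two local trees.

**Sources of ideas.** Iterative repair of a matching is in the spirit of [MRT], and classification by Poisson profiles follows [AS]. The observation that colours enlarge the useful family of trees appears in [CDGL]. The tree test adapts the Gaussian limit and amplification strategy of [GMS]. The use of three dangling trees is from [GLM].

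## 2. Preliminaries

In the analysis each vertex has its latent name in every layer, so the true matchings are the identity. Let $G=\bigcup_iG_i$. Write $N(v)$ and $N_i(v)$ for neighbourhoods in $G$ and $G_i$. Unqualified graph terms refer to $G$.

For a map between layers or a colouring, $\mathrm{Err}(\cdot)$ is the set of vertices where it is wrong. It is *almost exact* if this set has size $o(n)$. In Sections 2–4 we condition on a colouring with class sizes $p_cn+O(n^{2/3})$, which holds w.h.p.

The *profile* of $v$ is

$$m_v(S,c)=\frac1L\#\{w:X_{vw}=S,\ \sigma(w)=c\}\qquad(S\text{ active}).$$

Let $\phi(m,\mu)=m\log(m/\mu)-m+\mu\ge0$, and put

$$J_x^T(m)=\sum_{S\cap T\ne\emptyset,\,c}\phi\big(m(S,c),\mu_x(S,c)\big).$$

Let $\mathcal M_T$ be the set of nonnegative vectors on these coordinates that vanish whenever $S$ crosses $T$. Then

$$\Delta_{xy}(T)=\min_{m\in\mathcal M_T}\max\{J^T_x(m),J^T_y(m)\}.\tag{2}$$

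Indeed, $\phi(0,\mu)=\mu$, and

$$\min_{m\ge0}\,[t\phi(m,\mu)+(1-t)\phi(m,\nu)]=t\mu+(1-t)\nu-\mu^t\nu^{1-t}.$$

So (2) is the minimax theorem for $tJ_x^T+(1-t)J_y^T$. This function is linear in $t$ and convex in $m$, and $m$ may be restricted to a compact box.

We also need a point probability. Fix a vertex $v$ of colour $x$, a set $U\not\ni v$ of size $n-o(n)$, and a family $\mathcal S$ of nonempty patterns. For each $S\in\mathcal S$ and each $c$, prescribe the number $n_{S,c}=O(L)$ of pattern-$S$, colour-$c$ neighbours of $v$ in $U$, with $n_{S,c}=0$ if $S$ is inactive. By the multinomial formula and Stirling's formula, this event has probability

$$n^{-\sum_{S\in\mathcal S,\,c}\phi(n_{S,c}/L,\ \mu_x(S,c))+o(1)},\tag{3}$$

uniformly in the prescribed counts.

**Lemma 4.** *There is a constant $C$, and for fixed $\gamma,\eta>0$ there are constants $\kappa,R,\delta>0$, such that w.h.p.:*

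* **(a)** *All degrees are at most $CL$. Every vertex has $o(L)$ edges with inactive patterns. Distinct vertices have at most two common neighbours.*
* **(b)** *$J^{[K]}_{\sigma(v)}(m_v)\le1+o(1)$ for all $v$.*
* **(c)** *The set $B_\gamma=\{v:\|m_v-\mu_{\sigma(v)}\|_\infty>\gamma\}$ has size at most $n^{1-\kappa}$. Every vertex has at most $R$ neighbours in $B_\gamma$.*
* **(d)** *For every set $E$ with $|E|\le\delta n$, at most $|E|/2$ vertices have at least $\eta L$ neighbours in $E$.*
* **(e)** *For every permutation $\pi$, at most $7n$ edges $e$ have an endpoint moved by $\pi$ and satisfy $\pi(e)\in G$.*

*Proof.* Take $C$ large, so that in particular all edge probabilities are at most $CL/n$.

(a) The first two claims are Chernoff bounds. For the third, the expected number of copies of the complete bipartite graph $K_{2,3}$ is $O(L^6/n)$.

(b) There are $L^{O(1)}$ profiles with entries at most $C$. Apply (3) and a union bound.

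(c) Chernoff bounds give $\kappa>0$ such that a deviation of $\gamma/2$ has probability at most $n^{-2\kappa}$. This remains true if a bounded number of vertices is ignored. Markov's inequality gives the size bound.

Suppose $v$ has neighbours $u_0,\dots,u_R\in B_\gamma$. Each $u_a$ still deviates by $\gamma/2$ when we count only edges leaving $\{v,u_0,\dots,u_R\}$. These events are independent of each other and of the edges $vu_a$. The union bound is $n(CLn^{-2\kappa})^{R+1}$, which is $o(1)$ for large $R$.

(d) Put $\eta'=\eta/8$. For $u\le2\delta n$ and small $\delta$, the probability that some $u$-set spans at least $\eta'uL$ edges is at most

$$\Big(\frac{en}u\Big)^u\Big(\frac{eCu}{2\eta'n}\Big)^{\eta'uL}\le\Big(e(2\delta)^{\eta'L/2-1}\Big)^u.$$

The sum over $u\ge1$ is $o(1)$. If (d) fails for $E$, add to $E$ some $\lfloor|E|/2\rfloor+1$ of the vertices in question. The resulting set has size at most $2|E|$ and spans at least $\eta L|E|/4$ edges, a contradiction.

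(e) Fix $\pi$. Each couple $(e,\pi(e))$ with $\pi(e)\ne e$ shares a vertex pair with at most two other couples. So the couples split into three classes, each consisting of couples with no vertex pair in common.

In one class, the number of couples with both pairs in $G$ is dominated by $\mathrm{Bin}(n^2,(CL/n)^2)$. It reaches $2n$ with probability at most $(eC^2L^2/2n)^{2n}=o(1/n!)$. Finally, at most $n/2$ pairs have their endpoints exchanged by $\pi$. ∎

Parts (c) and (d) imply the following **contraction principle**. Suppose $|E_0|=o(n)$ and

$$E_{r+1}\subseteq B_\gamma\cup\{v:|N(v)\cap E_r|\ge2\eta L\}\quad\text{for all }r.$$

Then $E_r\subseteq B_\gamma$ for $r=\lceil\log_2n\rceil$. Indeed, each vertex of $E_{r+1}\setminus B_\gamma$ has at least $\eta L$ neighbours in $E_r\setminus B_\gamma$, so these sets halve in size at each step. The sets $E_r$ may depend arbitrarily on the graphs.

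**Lemma 5.** *Let $A$ consist of a bounded number of block-model adjacency matrices on the colouring $\sigma$, placed side by side. Suppose their connection matrices, divided by $L/n$, converge, and that any two colours have different rows in one of the limits. From any $\hat A$ with $\|\hat A-A\|=O(\sqrt L)$ one can compute, in time $n^{2+o(1)}$, a colouring that is w.h.p. almost exact up to renaming.*

*Proof.* We use two published facts.

* An adjacency matrix with independent edges of probability $O(L/n)$ is w.h.p. within $O(\sqrt L)$ of its mean in operator norm [LR, Theorem 5.2].
* The randomized power method with $O(\log n)$ iterations returns a factored matrix $\hat M$ of rank at most $2k$. The expectation of $\|\hat A-\hat M\|$ is at most a constant times the $(k+1)$st singular value of $\hat A$ [HMT, Theorem 1.2].

Let $M$ be the block-constant matrix of edge probabilities. It has $k$ distinct rows, at mutual distance $\Omega(L/\sqrt n)$, and $\|\hat A-M\|=O(\sqrt L)$. So w.h.p. $\|\hat M-M\|\le L^{5/8}$, and hence $\|\hat M-M\|_F^2\le3kL^{5/4}$.

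Put $r=L^{3/4}/\sqrt n$. All but $o(n)$ rows of $\hat M$ are within $r$ of the corresponding row of $M$; call these accurate. Call a row central if at least $n\min_cp_c/2$ rows lie within $2r$ of it.

Every accurate row is central, and every central row is within $3r$ of a row of $M$. The relation "distance at most $6r$" therefore splits the central rows into $k$ classes, which agree with $\sigma$ on accurate rows. Colour the remaining vertices arbitrarily. Distances are computed in $2k$ dimensions. ∎

## 3. Impossibility

Suppose $\Delta<1$. By (2) there are $T\ni1$, colours $x\ne y$, a vector $m\in\mathcal M_T$, and $\theta>0$ such that $J_x^T(m),J_y^T(m)<1-3\theta$.

Call a vertex *special* if both of the following hold:

* for each active $S\subseteq T$ and each $c$, it has exactly $\lfloor m(S,c)L\rfloor$ neighbours of pattern $S$ and colour $c$;
* it has no other edge whose pattern meets $T$.

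Fix a set $I$ consisting of $\lceil n/L^2\rceil$ vertices of each of the colours $x,y$. By (3), the edges from $v\in I$ to the complement of $I$ satisfy both requirements with probability at least $n^{-1+3\theta-o(1)}$. These events are independent, so w.h.p. they occur for at least $n^{2\theta}$ vertices of each colour.

The edges inside $I$ are independent of these events, and a vertex has such an edge with probability $O(1/L)$. By Markov's inequality there are w.h.p. at least $n^\theta$ special vertices of each colour.

Call $\{u,v\}$ *swappable* if $u$ and $v$ are special, have colours $x$ and $y$, and are at distance at least $3$. By the degree bound, w.h.p. there are at least $n^\theta$ swappable pairs.

For an outcome $\omega=(\sigma,X,\pi_1,\dots,\pi_K)$, define $\omega^{uv}$ as follows. For each $i\in T$, apply the transposition $(u\,v)$ to $G_i$ and replace $\pi_i$ by $\pi_i\circ(u\,v)$. This operation is an involution, and it does not change the observed graphs.

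If $\{u,v\}$ is swappable, the operation exchanges between $u$ and $v$ their edges with patterns inside $T$, and leaves all other edges in place. The number of vertex pairs with each pattern and each pair of colours is unchanged. Hence $\mathbb P(\omega^{uv})=\mathbb P(\omega)$.

Fix an estimator, which we may take to be deterministic. Let $\Omega$ be the set of outcomes where it succeeds and there are at least $n^\theta$ swappable pairs. We claim that

$$(\omega,\{u,v\})\longmapsto\omega^{uv}\qquad(\omega\in\Omega,\ \{u,v\}\text{ swappable})$$

is injective. On $\omega^{uv}$ the estimator outputs the true partition of $\omega$. This differs from the true partition of $\omega^{uv}$ by an exchange of two vertices. All classes have at least three vertices, so the two partitions determine the exchanged pair. Thus $\omega^{uv}$ determines $\{u,v\}$, and therefore $\omega$.

Summing probabilities gives $n^\theta\,\mathbb P(\Omega)\le1$. So the estimator succeeds with probability $o(1)$.

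Now suppose $\Gamma<1$. Take $T$ and $x$ attaining $\Gamma$, put $y=x$, and let $m=\mu_x$ on patterns inside $T$. Then $J_x^T(m)=\Gamma<1$. For $j\notin T$, the swap changes $\pi_j\pi_1^{-1}$ by a transposition, which again determines $\{u,v\}$. The same argument rules out exact matching. ∎

## 4. From almost exact matchings to exact recovery

**Proposition 6.** *Suppose the linked pairs connect $[K]$, and we are given an almost exact map for each linked pair. The maps may depend arbitrarily on the data. In time $n^{2+o(1)}$ one can achieve exact community recovery if $\Delta>1$, and exact matching if $\Gamma>1$.*

*Proof.* Let $\beta>0$ be the least $\mu_x(S,c)$ over active $S$, and put $B=B_{\beta/2}$. Write $\deg_{ij}$ for degrees in $G_i\cap G_j$. For every linked pair and every $v\notin B$ we have $\deg_{ij}(v)\ge\beta L/2$.

**Step 1: certify correspondences.** For a map $\psi$ from layer $i$ to a linked layer $j$, put

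$$w(u,v)=\#\{z\in N_i(u):\psi(z)\in N_j(v)\},\qquad e(u)=|N(u)\cap\mathrm{Err}(\psi)|.$$

By Lemma 4(a),

$$w(u,u)\ge\deg_{ij}(u)-e(u),\qquad w(u,v)\le2+e(u)\quad(v\ne u).\tag{4}$$

Replace $\psi$ by $u\mapsto\arg\max_vw(u,v)$, and repeat $\lceil\log_2n\rceil$ times. The new value is correct whenever $u\notin B$ and $e(u)<\beta L/5$. By contraction, the final map has $\mathrm{Err}(\psi)\subseteq B$. Hence $e(u)\le R$ for all $u$.

Now *certify* $(u,v)$ if $w(u,v)\ge\sqrt L$. By (4), every certified pair is correct, and $(u,u)$ is certified whenever $\deg_{ij}(u)\ge2\sqrt L$.

**Step 2: locate each vertex.** Let $T(v)$ be the set of layers reached from the copy of $v$ in layer 1 by following certified pairs. Let $W=\{v:T(v)=[K]\}$. Every vertex outside $B$ lies in $W$.

If an active $S$ crosses $T(v)$, then $S$ contains a linked pair of layers for which $v$ is not certified. Therefore

$$m_v(S,c)\le2/\sqrt L\qquad\text{whenever }S\text{ crosses }T(v).\tag{5}$$

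If $T(v)\ne[K]$, then (5) gives $J^{[K]}_{\sigma(v)}(m_v)\ge\Gamma-o(1)$. When $\Gamma>1$ this contradicts Lemma 4(b), so we have matched every vertex. From now on assume $\Delta>1$.

**Step 3: initial colours.** We know $X_{uv}$ for all $u,v\in W$. For each active $S$, form the adjacency matrix of the pattern-$S$ edges inside $W$.

Every omitted edge touches $B$. The rows of the adjacency matrix of $G$ indexed by $B$ form a matrix with row sums at most $CL$ and column sums at most $R$. So the omitted part has operator norm at most $2\sqrt{RCL}$. Also $\mu_x\ne\mu_y$ for $x\ne y$, since $\Delta_{xy}([K])>0$.

Lemma 5 now gives a colouring $\tau_0$ that is almost exact up to renaming. Put

$$\hat\mu_x(S,c)=\frac{\#\{(u,v)\in W^2:\tau_0(u)=x,\ \tau_0(v)=c,\ X_{uv}=S\}}{L\,|\tau_0^{-1}(x)|}.$$

The next step uses $\hat\mu$ in place of $\mu$, so in the analysis we may assume that the renaming is the identity. Lemma 4(a) and (c), with $\gamma$ arbitrarily small, give $\hat\mu=\mu+o(1)$ w.h.p.

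**Step 4: repair the colours.** Given a colouring $\tau$, define $\hat m_v\in\mathcal M_{T(v)}$ by

$$\hat m_v(S,c)=\frac1L\#\{z\in W:X_{vz}\cap T(v)=S,\ \tau(z)=c\}\qquad(S\subseteq T(v)\text{ active}).$$

This is observable, because both $v$ and $z$ have been located in every layer of $T(v)$. Recolour each $v$ by the $x$ minimizing $J_x^{T(v)}(\hat m_v)$, computed with $\hat\mu$.

On every coordinate with $S\cap T(v)\ne\emptyset$,

$$|\hat m_v(S,c)-m_v(S,c)|\le\frac{|N(v)\cap\mathrm{Err}(\tau)|}{L}+o(1).$$

Apart from miscoloured neighbours, a discrepancy can come only from the at most $R$ neighbours outside $W$, from inactive edges, or from the crossing edges bounded in (5).

The function $\phi$ is uniformly continuous on compact subsets of $[0,\infty)\times(0,\infty)$, and $J^{T}_x\le J^{[K]}_x$. By Lemma 4(b) there is therefore a constant $\eta>0$ such that, for large $n$,

$$|N(v)\cap\mathrm{Err}(\tau)|<\eta L\quad\Longrightarrow\quad J^{T(v)}_{\sigma(v)}(\hat m_v)\le\frac{1+\Delta}2<\Delta.$$

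In that case (2) gives $J_y^{T(v)}(\hat m_v)\ge\Delta$ for every $y\ne\sigma(v)$. Using $\hat\mu$ changes these values by $o(1)$, so $v$ is recoloured correctly.

By Lemma 4(d), each round at least halves the number of errors. After $\lceil\log_2n\rceil$ rounds starting from $\tau_0$, none remain. All four steps take time $n^{2+o(1)}$. ∎

For a linked pair and a bijection $\pi$, let $\mathrm{ov}(\pi)=\#\{e\in G_i:\pi(e)\in G_j\}$.

**Lemma 7.** *W.h.p., in every list of bijections containing an almost exact one, any maximizer of $\mathrm{ov}$ is almost exact.*

*Proof.* At least $\frac{\beta L}4(|\mathrm{Err}(\pi)|-|B|)$ edges of $G_i\cap G_j$ touch $\mathrm{Err}(\pi)$. So Lemma 4(a) and (e) give

$$-CL\,|\mathrm{Err}(\pi)|\le\mathrm{ov}(\pi)-\mathrm{ov}(\mathrm{id})\le7n-\frac{\beta L}4\big(|\mathrm{Err}(\pi)|-|B|\big).$$

By the left inequality, the maximum over the list is at least $\mathrm{ov}(\mathrm{id})-o(nL)$. By the right inequality, a maximizer has $o(n)$ errors. ∎

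**Proof of Theorem 1.** Section 3 gives the negative statements. For the positive ones, discard the layers not connected to layer 1 by linked pairs. No active pattern joins them to the retained layers, so this does not decrease $\Delta$. If $\Gamma>0$, nothing is discarded. Apply Lemma 7 to the list of all bijections, and then apply Proposition 6. ∎

## 5. A fast correlation test for coloured trees

Fix a tractable pair $\{i,j\}$. Consider the Galton–Watson tree in which a vertex of colour $x$ has, independently for each $y$ and each $S\ne\emptyset$, a $\mathrm{Poisson}(Lp_yQ_S^{(n)}(x,y))$ number of children of colour $y$ attached by pattern $S$.

Its *$\ell$-tree* is the component of the root formed by edges whose pattern contains $\ell$. We keep the colours and forget the patterns.

Let $\lambda^\ell_{xy}$ be the mean number of colour-$y$ children whose pattern contains $\ell$. Let $\lambda^{ij}_{xy}$ be the mean number whose pattern contains both $i$ and $j$. For $\ell\in\{i,j\}$ these means are $\Theta(L)$, and

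$$\lambda_{xy}^{ij}\big/\sqrt{\lambda^i_{xy}\lambda^j_{xy}}\longrightarrow\rho(x,y).$$

Let $P_1$ be the joint law of the $i$-tree and the $j$-tree when the root has colour 1. Let $P_0$ be the product of its marginals. A *test of depth $d$* is a randomized $\{0,1\}$-valued function of the first $d$ generations of the two trees. Every call uses fresh randomness.

**Proposition 8.** *For large $n$ there is a test $h$ of depth $O(\log L)$ with $P_0(h=1)\le n^{-10}$ and $P_1(h=1)\ge1/2$. On trees with degrees $O(L)$, it runs in time $n^{o(1)}$ except with probability $n^{-10}$.*

*Proof.* We build the test in three stages.

**Stage 1: arbitrarily small constant errors.** Let $\mathrm{He}_a$ denote the orthonormal Hermite polynomials. For standard Gaussians $Y,Y'$ with correlation $r$,

$$\mathbb E\,\mathrm{He}_a(Y)\mathrm{He}_b(Y')=\mathbf 1_{a=b}\,r^a.\tag{6}$$

For $\ell\in\{i,j\}$ we define functions $f_F^\ell$ and $Y_F^\ell$ by induction on the height of $F$. The function $f^\ell_F$ is defined on trees with the same root colour as $F$. It equals $1$ if $F$ is a single vertex.

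If $\mathcal T$ has root colour $x$ and $F$ has root colour $y$, put

$$Y_F^\ell(\mathcal T)=\frac{\sum_wf_F^\ell(\mathcal T_w)-\lambda^\ell_{xy}\,\mathbb Ef_F^\ell}{\sqrt{\lambda^\ell_{xy}}}.$$

Here $w$ runs over the colour-$y$ children of the root, $\mathcal T_w$ is the subtree at $w$, and the expectation is for an $\ell$-tree with root colour $y$. If the root of $F$ has $a_{F'}$ child subtrees isomorphic to $F'$, put

$$f_F^\ell=\prod_{F'}\mathrm{He}_{a_{F'}}(Y^\ell_{F'}).$$

*Claim.* Evaluate these functions on the $i$-tree and $j$-tree of one Galton–Watson tree with root colour $x$. Any finite collection of pairs $(Y_F^i,Y_F^j)$ converges in all joint moments to independent pairs of standard Gaussians. The pair indexed by $F$ has correlation $\rho(x,y)\rho(F)$, where $y$ is the root colour of $F$.

To prove this, assume the claim for heights less than $q$ and for all $x$. For $F,F'$ of height at most $q$ with the same root colour, the functions $f$ then have bounded moments of every order. By (6),

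$$\mathbb Ef_F^\ell f_{F'}^\ell\to\mathbf 1_{F=F'},\qquad\mathbb Ef_F^if_{F'}^j\to\mathbf 1_{F=F'}\,\rho(F).\tag{7}$$

These facts are trivial for $q=0$.

The children of the root, marked with their patterns and subtrees, form a Poisson process with some intensity $\nu$. The joint cumulant of $r$ sums $\sum_wg_1(w),\dots,\sum_wg_r(w)$ is $\int g_1\cdots g_r\,d\nu$. Hence cumulants of the $Y$'s of order $r\ge3$ are $O(L^{1-r/2})$. The means are zero, and (7) gives the required covariances. This proves the claim.

The same cumulant formula computes each centring constant $\mathbb Ef_F^\ell$ exactly, by a recursion of bounded size.

Put $r_F=\rho(1,y)\rho(F)$. All $\rho(1,y)$ are positive, so by tractability we can choose a finite family of trees for which $V=\sum r_F^2$ is as large as we wish. Consider the statistic $\sum r_FY_F^iY_F^j$.

Under $P_0$ it has mean $0$ and variance $V+o(1)$. Under $P_1$ it has mean $V+o(1)$ and variance at most $2V+o(1)$. Thresholding at $V/2$ gives a test of constant depth whose two error probabilities are at most $9/V$ for large $n$.

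**Stage 2: amplification.** Let $h$ be any test with $P_0(h=1)=\varepsilon$ and $P_1(h=1)\ge1/2$. We construct a test $h'$, one level deeper, such that

$$P_0(h'=1)\le C_0\,\varepsilon(\varepsilon+1/L),\qquad P_1(h'=0)\le C_0(\varepsilon+1/L).\tag{8}$$

The constant $C_0$ depends only on the model. Abbreviate $\lambda^\ell=\lambda^\ell_{11}$ and $\lambda^{ij}=\lambda^{ij}_{11}$.

For each side $\ell$, list the subtrees at the colour-1 children of the root, with sign $+1$. Add an independent $\mathrm{Poisson}(\lambda^\ell)$ number of simulated $\ell$-trees with root colour 1, with sign $-1$.

Denote the signs on the two sides by $\xi_a$ and $\xi'_b$. Run $h$ on every pair $(a,b)$, obtaining $h_{ab}$. Let $h'=1$ if

$$Z=\sum_{a,b}\xi_a\xi'_bh_{ab}\ge\lambda^{ij}/4.$$

*Under $P_0$*, the two lists are independent Poisson samples with mean sizes $2\lambda^i$ and $2\lambda^j$. The signs are independent, uniform, and independent of the array $(h_{ab})$. Use the inequality $\mathbb E(\sum\xi_ac_a)^4\le3(\sum c_a^2)^2$ on each side, together with Cauchy–Schwarz. This gives

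$$\mathbb EZ^4\le9\,\mathbb E\Big(\sum h_{ab}\Big)^2=O(L^4\varepsilon^2+L^3\varepsilon).$$

The first term comes from pairs of calls with no common tree, and the second from all other pairs. Markov's inequality gives the first bound in (8).

*Under $P_1$*, regard each real colour-1 child and each simulated tree as one item. A child present in both layers is a single item with a tree on each side. Give an item sign $0$ on a side where it is absent. The items form a Poisson process.

The terms of $Z$ with $a=b$ sum to a Poisson variable with mean $\lambda^{ij}P_1(h=1)\ge\lambda^{ij}/2$. This variable is below $3\lambda^{ij}/8$ with probability $O(1/L)$.

Let $Z'$ be the sum of the terms with $a\neq b$. Expand $\mathbb EZ'^2$ by the multivariate Mecke formula [LP], which turns sums over distinct items into integrals against the product intensity. A term in which some item occurs exactly once integrates to zero, because on each side the trees with signs $+1$ and $-1$ have equal intensity. Only products of $(a,b)$ with $(a,b)$ or $(b,a)$ remain. Therefore

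$$\mathbb EZ'^2\le2\,\mathbb E\sum_{a\ne b}(\xi_a\xi'_bh_{ab})^2=8\lambda^i\lambda^j\varepsilon.$$

So $|Z'|>\lambda^{ij}/8$ with probability $O(\varepsilon)$. This proves (8).

Start from a Stage 1 test with both errors at most $\min\{1/2,1/(4C_0)\}$. For large $n$, each use of (8) halves $\varepsilon$ and keeps the power at least $1/2$. After $\lceil3\log_2L\rceil$ steps we have $\varepsilon\le L^{-3}$.

**Stage 3: polynomially small error.** Run the last test on all pairs of subtrees at colour-1 children. Accept if the passing pairs contain a matching of size $q=\lceil\lambda^{ij}/4\rceil$.

Under $P_1$, the common children supply such a matching w.h.p. Under $P_0$, the expected number of such matchings is at most

$$(\lambda^i\lambda^j\varepsilon)^q=\big(O(1/L)\big)^{\Omega(L)}\le n^{-10}.$$

**Running time.** The depth is $O(\log L)$. If the simulated trees have degrees at most $C'L$, each level multiplies the number of calls by $O(L^2)$. The time is then $L^{O(\log L)}=n^{o(1)}$. For large $C'$, the degree bound fails with probability at most $n^{-10}$. ∎

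## 6. The matching algorithm

We now prove Theorem 2. Fix a tractable pair $\{i,j\}$, and let $h$ be the test of Proposition 8, of depth $d$.

The *ball of radius $r$* about a vertex consists of the vertices within distance $r$ and the edges with an endpoint within distance $r-1$.

**Lemma 9.** *Let $r=O(\log L)$. Work in $G$, or in $G$ with two fixed vertices deleted. Fix one or two roots and condition only on their colours. For each root, prescribe a tree with colours and patterns that has this root colour, height at most $r$, and degrees at most $CL$.*

*The probability that the radius-$r$ balls are disjoint and isomorphic to the prescribed trees is $1+o(1)$ times the corresponding probability for independent Galton–Watson trees truncated at depth $r$. The estimate is uniform in the trees.*

*Proof.* Let the trees have $M=n^{o(1)}$ vertices in total, of which $b\in\{1,2\}$ are roots. Let $\mathrm{aut}$ be the product of the orders of their automorphism groups. There are $(1+o(1))n^{M-b}/\mathrm{aut}$ placements.

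In a given placement, each child and its parent edge contribute a factor $p_yQ_S^{(n)}(x,y)L/n$. The absence of forbidden extra edges among the $M$ vertices contributes $1-O(M^2L/n)$.

Let $\Lambda$ be the sum of the mean offspring numbers of the vertices at depth less than $r$. Each outside vertex independently avoids all of them with probability $1-\Lambda/n+O(M^2L^2/n^2)$. Together the outside vertices contribute $(1+o(1))e^{-\Lambda}$.

The product is

$$(1+o(1))\,\frac{e^{-\Lambda}}{\mathrm{aut}}\prod_{\text{edges}}Lp_yQ_S^{(n)}(x,y),$$

and without the factor $1+o(1)$ this is the Galton–Watson probability. ∎

For large $C$, the truncated Galton–Watson tree has degrees at most $CL$ w.h.p. So a single ball is within $o(1)$ of that tree in total variation.

### Colouring each layer

Apply Lemma 5 to $G_\ell$ for $\ell\in\{i,j\}$. For each of the $k!$ ways of naming the resulting classes, repeat the following update $\lceil\log_2n\rceil$ times. Count the $G_\ell$-neighbours of $v$ of each current colour, divide by $L$, and give $v$ the colour $x$ for which $(p_cQ^\ell(x,c))_c$ is closest to this vector.

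These $k$ target vectors are distinct. So for small $\gamma$ and $\eta$, the update is correct at every $v\notin B_\gamma$ with fewer than $2\eta L$ miscoloured neighbours. By contraction, the correct naming ends with at most $n^{1-\kappa}$ errors.

We run the procedure below for all $(k!)^2$ pairs of namings and keep the output with the largest overlap. By Lemma 7, it suffices to analyse the run with the correct namings.

### The procedure

For each $u'\in N_i(u)$ and $v'\in N_j(v)$ with estimated colour 1, take the radius-$d$ balls about $u'$ in $G_i-u$ and about $v'$ in $G_j-v$. If both are trees, run $h$ on them with the estimated colours.

*Accept* $(u,v)$ if three pairs $(u',v')$ pass, with the three vertices $u'$ distinct and the three vertices $v'$ distinct. Greedily find a maximal matching among the accepted pairs, and extend it arbitrarily to a bijection.

There are $O(n^2L^2)$ calls to $h$. So w.h.p. the running time is $n^{2+o(1)}$, and we abort if this bound is exceeded.

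### Analysis

Regard the randomness for each call $(u,u',v,v')$ as drawn in advance and shared by all runs.

Call a vertex *spoiled* if its ball of radius $3d+4$ in $G$ is not a tree or contains a vertex miscoloured in either layer. By Lemma 9 and Markov's inequality, w.h.p. only $o(n)$ vertices are spoiled for the first reason. At most $2n^{1-\kappa}(CL)^{3d+5}=o(n)$ are spoiled for the second. This count does not require the colouring errors to be independent of the graphs.

*Almost all true pairs are accepted.* In the Galton–Watson tree, consider the colour-1 children of the root whose pattern contains $i$ and $j$ and whose two subtrees pass $h$. Their number is Poisson with mean $\Omega(L)$. By Lemma 9, a fixed pair $(u,u)$ would therefore be accepted with probability $1-o(1)$ if the true colours were used. For unspoiled $u$, the true colours are used. So w.h.p. $n-o(n)$ true pairs are accepted.

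*Every accepted false pair has a spoiled endpoint.* Call a quadruple of distinct vertices $(u,u',v,v')$ *exceptional* if all of the following hold:

* $\sigma(u')=\sigma(v')=1$;
* the radius-$d$ balls about $u'$ and $v'$ in $G-\{u,v\}$ are disjoint trees with degrees at most $CL$;
* the $i$-tree of the first and the $j$-tree of the second, with their true colours, pass the call $(u,u',v,v')$.

By Lemma 9 and Proposition 8, a given quadruple is exceptional with probability at most $2n^{-10}$. So w.h.p. there are none.

Suppose $u\ne v$ are unspoiled and $(u,v)$ is accepted. If their distance exceeds $2d+2$, any passing pair gives an exceptional quadruple.

Otherwise, $v$ and all the relevant balls lie inside the tree of radius $3d+4$ about $u$. The path from $u$ to $v$ in that tree contains one neighbour of $u$ and one neighbour of $v$. So for one of the three passing pairs, neither $u'$ nor $v'$ lies on this path. The balls about $u'$ in $G-u$ and about $v'$ in $G-v$ are then disjoint trees that avoid $u$ and $v$. This again gives an exceptional quadruple, a contradiction.

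*The output is almost exact.* Every false pair in the greedy matching uses a spoiled vertex on one of the two sides, so there are $o(n)$ such pairs. By maximality, an accepted true pair outside the matching shares an endpoint with one of them. Hence the matching contains $n-o(n)$ true pairs. This proves part 1 of Theorem 2.

For part 2, compose these bijections and their inverses along paths of tractable pairs. This gives almost exact bijections for all pairs of layers. Now apply Proposition 6. ∎

## 7. The divergence condition is sharp for tree tests

The following is the coloured analogue of the negative result of [GMS]. It is not used above.

**Proposition 10.** *Suppose $Q_S^{(n)}=Q_S$ for all $S$, the pair $\{i,j\}$ is linked, and $V=\sum_F\rho(F)^2<\infty$. Then every test of any depth satisfies $P_1(h=1)^2\le V\,P_0(h=1)$.*

*Proof.* We claim that for each depth $d$ and root colour $x$, the $L^2$ spaces of the truncated $i$-tree and $j$-tree have orthonormal bases $(e_F^i)$ and $(e_F^j)$ with

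$$\mathbb E\,e_F^ie_{F'}^j=\mathbf 1_{F=F'}\,\rho(F).$$

Here $F$ ranges over trees of height at most $d$ with root colour $x$. The case $d=0$ is trivial.

Assume the claim at depth $d$. The child subtrees of the root in layer $\ell$ form a Poisson process. The functions $g^\ell_F=e_F^\ell/\sqrt{\lambda^\ell_{xy}}$, over all root colours $y$, are an orthonormal basis for $L^2$ of its intensity.

By the Wiener–Itô decomposition [LP], the normalized multiple integrals of their symmetric tensor products are an orthonormal basis at depth $d+1$. This basis is indexed by finite multisets of trees, that is, by trees of height at most $d+1$ with root colour $x$.

For both layers, these are also multiple integrals with respect to the Poisson process of all children. For the intensity of that process, $\langle g_F^i,g_{F'}^j\rangle=\mathbf 1_{F=F'}\,\rho(x,y)\rho(F)$. The isometry for multiple integrals completes the induction.

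The series $\sum_F\rho(F)\,e_F^i\otimes e_F^j$ converges in $L^2(P_0)$ and has squared norm at most $V$. Its $P_0$-integrals against product functions equal their $P_1$-expectations, so it is $dP_1/dP_0$. Cauchy–Schwarz finishes the proof. ∎

In particular, in the subsampling model no test as in Proposition 8 exists when $s^2<\alpha_k$. This is a limit on such tests, not a computational hardness theorem.
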